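# Short proofs of the limit laws for two growth models of series-parallel networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuba and Panholzer determined the limiting distributions of the pole degrees and of the length of a random source-to-sink path in Mahmoud's two growth models for series-parallel networks. We prove these results from the effect of a single edge-duplication. In the Bernoulli model one identity gives the exact distribution and the moments, and a termwise limit gives the limit law together with its density. In the binary model both limit laws follow from one lemma on a triangular linear operator.

## 1 Introduction

A series-parallel network is a directed graph with two poles, the source and the sink, built from single edges by joining networks in series or in parallel. Mahmoud [12, 13] proposed two ways of growing such a network at random, the Bernoulli model and the binary model. Using urn schemes, he found the exact distribution of the source degree in the first model and the mean length of a random path in the second.

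The limiting distributions were obtained by Kuba and Panholzer [8, 9]. They encode the networks by coloured recursive trees and bucket-recursive trees, derive non-linear differential equations, and extract moments by analytic methods. For the random path in the Bernoulli model they need a comparison with the leftmost path. Its proof is omitted in [8] and proceeds in [9] through a further distributional recurrence; both versions note that no simple symmetry argument was known to the authors.

Our purpose is to give short, complete proofs of the main results of [8], the four limit laws in its Theorems 3.1, 3.2, 4.1 and 4.2. We keep this numbering and prove every assertion of these theorems. The two separate results of [8] on the expected number of paths are not treated. There are three simplifications.

- The alternating sum for the degree distribution, regarded in [8] as unsuited to asymptotics, converges term by term. This gives the limit law, its density and a local limit theorem in one step.
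- A parallel duplication does not change the law of the random path on average. So the path length obeys the same recurrence as the degree, and no comparison with the leftmost path is needed.
- In the binary model the limiting moments are values of eigenpolynomials, which we read off from a product of two formal power series. No differential equation has to be solved and no singularity has to be analysed.

Several ingredients come from earlier work. The degree in the Bernoulli model is a triangular urn, and also the size of the root cluster for percolation on a random recursive tree. Its Mittag-Leffler limit is well known in those settings [2, 6, 7], as is the local limit theorem [6, 14]. The shortest earlier route we know computes rising factorial moments (see [10, 14]), applies the method of moments, and then identifies the density by a transform inversion or through stable laws. Our identity (3) is that classical moment formula. By using it also at negative orders we avoid both the method of moments and the inversion. Related series with a Wright function as limit are estimated in [5].

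The averaging step in Section 3.2 is the martingale property of Pólya's urn. The operator in Section 4 and its eigenpolynomials are due to Pouyanne [15]. The product form used there reflects the branching property behind [1]; compare the differential systems in [4, 6]. Everything we need from these works is proved below.

## 2 Series-parallel networks and their one-step description

The network $G_1$ is a single edge from the source to the sink. To obtain $G_{n+1}$, choose one of the $n$ edges of $G_n$ uniformly, say $(v,w)$, and double it. A *parallel* doubling adds a second edge $(v,w)$. A *serial* doubling replaces the edge by $(v,z)$ and $(z,w)$, where $z$ is a new node. All networks obtained are acyclic.

The *random path* starts at the source and leaves each node by a uniformly chosen outgoing edge until it reaches the sink. We write $L_n$ for its number of edges in $G_n$.

### 2.1 Bernoulli model

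Each doubling is parallel with probability $p\in(0,1)$ and serial with probability $q=1-p$, independently of everything else.

### 2.2 Binary model

Call an edge *unsaturated* if its tail has out-degree $1$, and *saturated* if its tail has out-degree $2$. An unsaturated edge is doubled in parallel, which produces two saturated edges. A saturated edge is doubled serially, which produces a saturated edge followed by an unsaturated one. In both cases all other edges keep their type.

### 2.3 Notation and classical facts

For real $s$ and integers $n\ge1$ put
$$\gamma_s(n)=\prod_{k=1}^{n-1}\Big(1+\frac sk\Big)=\binom{n-1+s}{n-1}.$$
The recurrence $e_{n+1}=(1+s/n)e_n$ has the solution $e_n=e_1\gamma_s(n)$. Euler's product for the Gamma function [16, §12.11] states that
$$n^{-s}\gamma_s(n)\to\frac1{\Gamma(1+s)}\qquad\text{for every real }s,\tag{1}$$
where $1/\Gamma$ vanishes at $0,-1,-2,\dots$

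We use two standard facts on moments [3, §30], [11].

- A distribution with moments $\mu_r$ is determined by them if $\sum_r\mu_rt^r/r!$ has positive radius of convergence.
- (Fréchet–Shohat; needed only in Section 4.) If $\mathbb E(Y_n^r)\to\mu_r$ for every $r$, and this series has positive radius of convergence, then $Y_n$ converges in distribution to a law with moments $\mu_r$.

## 3 The Bernoulli model

### 3.1 Degree of a pole

Let $D_n$ be the degree of a fixed pole, either the source or the sink. It grows by one when one of the $D_n$ edges at that pole is doubled in parallel, and otherwise it is unchanged. Hence $D_1=1$ and, for every function $h$,
$$\mathbb E\,h(D_{n+1})=\mathbb E\Big[h(D_n)+\frac{pD_n}{n}\big(h(D_n+1)-h(D_n)\big)\Big].\tag{2}$$
The function $h=\gamma_s$ satisfies $m\,(h(m+1)-h(m))=s\,h(m)$. Thus its expectation is multiplied by $1+ps/n$ in each step, and
$$\mathbb E\,\gamma_s(D_n)=\gamma_{ps}(n)\qquad\text{for every real }s.\tag{3}$$

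**Exact distribution.** For integers $j\ge0$ we have $\gamma_{-j-1}(k)=(-1)^{k-1}\binom j{k-1}$. By the binomial theorem, $\sum_{j=0}^{m-1}(-1)^j\binom{m-1}j\gamma_{-j-1}(k)$ is therefore $1$ for $k=m$ and $0$ otherwise. Putting $k=D_n$ and using (3), we get Mahmoud's formula
$$\mathbb P\{D_n=m\}=\sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}\gamma_{-p(j+1)}(n).\tag{4}$$

**Passage to the limit.** Let $0\le s<n$ and $\ell=\lfloor s\rfloor$. Splitting the product at $\ell$ gives
$$|\gamma_{-s}(n)|\le\prod_{k=1}^{\ell}\frac{\ell+1-k}{k}\cdot\exp\Big(-s\sum_{k=\ell+1}^{n-1}\frac1k\Big)\le\Big(\frac{s+1}{n}\Big)^{s},$$
because the first product equals $1$ and the sum is at least $\log\frac n{\ell+1}$.

Fix $K>0$ and let $m\le\min(n,Kn^p)$. After multiplication by $n^p$, the $j$-th term of (4) has absolute value at most
$$\frac{K^j\,(j+2)^{p(j+1)}}{j!}.$$
This bound is summable, since its $j$-th root is $O(j^{p-1})$. So $n^p\,\mathbb P\{D_n=m\}$ is bounded in this range. By (1) and dominated convergence, whenever $m/n^p\to x>0$,
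$$n^p\,\mathbb P\{D_n=m\}\to f_p(x):=\sum_{j\ge0}\frac{(-x)^j}{j!\,\Gamma(1-p(j+1))}.\tag{5}$$
Bounded convergence now yields
$$\mathbb P\{D_n\le xn^p\}=\int_0^{\lfloor xn^p\rfloor/n^p}n^p\,\mathbb P\{D_n=\lceil yn^p\rceil\}\,dy\;\to\;\int_0^xf_p(y)\,dy.$$

**Moments.** For an integer $r\ge0$, the polynomial $r!\,\gamma_r(m)=m(m+1)\cdots(m+r-1)$ is monic of degree $r$. So (3), (1) and induction on $r$ give
$$\mathbb E\big((D_n/n^p)^r\big)\to\frac{r!}{\Gamma(rp+1)}.$$
In particular $D_n/n^p$ is tight and all its powers are uniformly integrable. Hence $f_p$ is a probability density with these moments. They determine the law, since $\sum_r t^r/\Gamma(rp+1)$ converges for all $t$.

It remains to write $f_p$ in the form used in [8]. Let $\mathcal H$ come from $+\infty$ below the real axis, pass clockwise around $0$ and return to $+\infty$ above the axis. Insert Hankel's formula [16, §12.22],
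$$\frac1{\Gamma(s)}=\frac1{2\pi i}\int_{\mathcal H}(-t)^{-s}e^{-t}\,dt,$$
into (5) and sum under the integral. This is allowed because $|t|^{p-1}e^{-\operatorname{Re}t+x|t|^p}$ is integrable along $\mathcal H$. We have proved the following.

**Theorem 3.1.** *In the Bernoulli model the degree $D_n$ of the source or of the sink satisfies $D_n/n^p\xrightarrow{(d)}D$, where $D$ is Mittag-Leffler distributed with parameter $p$. The law of $D$ is characterized by its moments*
$$\mathbb E(D^r)=\frac{r!}{\Gamma(rp+1)},\qquad r\ge0,$$
*and also by its density*
$$f_p(x)=\frac1{2\pi i}\int_{\mathcal H}\frac{e^{-t-x(-t)^p}}{(-t)^{1-p}}\,dt,\qquad x>0.$$
*Moreover, the exact formula (4) and the local limit law (5) hold.*

### 3.2 Length of a random path

We show that $L_n$ satisfies (2) with $q$ in place of $p$. Condition on $G_n=G$. A source-to-sink path $\pi$ in $G$ is taken with probability $P_G(\pi)$, the product of the reciprocal out-degrees of the nodes it leaves. Let $e$ be the edge that is doubled. Project the random path of $G_{n+1}$ to $G$ by mapping both resulting edges to $e$.

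*Serial doubling.* The new node offers no choice, so the projected path has law $P_G$ whatever $e$ is. The path in $G_{n+1}$ is one edge longer than its projection $\pi$ if $e\in\pi$, and has the same length otherwise. Given $\pi$, the first case has probability $|\pi|/n$.

*Parallel doubling.* The projection preserves length. Condition further on the tail $v$ of $e$, and let $d$ be its out-degree in $G$. Then $e$ is uniform among the $d$ edges leaving $v$. Paths avoiding $v$ keep their probability. A path $\pi$ through $v$ leaves it exactly once, so only one factor $1/d$ of $P_G(\pi)$ changes. It becomes $2/(d+1)$ if $e\in\pi$ and $1/(d+1)$ otherwise. Its average is
$$\frac1d\cdot\frac2{d+1}+\frac{d-1}d\cdot\frac1{d+1}=\frac1d,$$
so the projected path again has law $P_G$.

Combining the two cases,
$$\mathbb E\big[h(L_{n+1})\mid G_n=G\big]=\sum_\pi P_G(\pi)\Big[h(|\pi|)+\frac{q|\pi|}n\big(h(|\pi|+1)-h(|\pi|)\big)\Big].$$
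Averaging over $G$ gives (2) with $q$ for $p$, and $L_1=1$. Section 3.1 used nothing else, so all its conclusions apply. Since $\gamma_{-q(j+1)}(n)=(-1)^{n-1}\binom{j-p(j+1)}{n-1}$, they read as follows.

**Theorem 3.2.** *In the Bernoulli model,*
$$\mathbb P\{L_n=m\}=\sum_{j=0}^{m-1}\binom{m-1}j(-1)^{n+j-1}\binom{j-p(j+1)}{n-1},\qquad1\le m\le n,$$
*and $L_n/n^{1-p}\xrightarrow{(d)}L$, where $L$ is Mittag-Leffler distributed with parameter $1-p$. The law of $L$ is characterized by its moments $\mathbb E(L^r)=r!/\Gamma(r(1-p)+1)$, $r\ge0$, and also by its density $f_{1-p}$.*

## 4 The binary model

### 4.1 Counting edges of two types

Both quantities of interest have the form $U_n+S_n$, where $U_n$ and $S_n$ count the unsaturated and the saturated edges in some set. We will see that $(U_1,S_1)=(1,0)$ and that there are fixed vectors $\delta,\varepsilon\in\mathbb Z^2$ with the following property. Given the past, the pair $(U_n,S_n)$ moves by $\delta$ with probability $U_n/n$, moves by $\varepsilon$ with probability $S_n/n$, and otherwise stays put.

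For polynomials $h(u,s)$ define
$$\Phi h=u\,\big[h(u+\delta_1,s+\delta_2)-h(u,s)\big]+s\,\big[h(u+\varepsilon_1,s+\varepsilon_2)-h(u,s)\big].$$
Then $\mathbb E\,h(U_{n+1},S_{n+1})=\mathbb E\,(h+\frac1n\Phi h)(U_n,S_n)$. As in (3), it follows that
$$\Phi h=\lambda h\quad\Longrightarrow\quad\mathbb E\,h(U_n,S_n)=h(1,0)\,\gamma_\lambda(n).\tag{6}$$

**Lemma.** *Assume the following.*

1. *We have $u+s=\xi+\eta$ for linearly independent linear forms with $\Phi\xi=\alpha\xi$ and $\Phi\eta=\beta\eta$, where $\alpha>0>\beta$ and $\alpha/\beta$ is irrational.*
2. *The formal series $A=\sum_ra_rt^r$ and $B=\sum_rb_rt^r$ satisfy $a_0=b_0=1$, $a_1u+b_1s=\xi$ and*
$$A+\alpha tA'=A^{1+\delta_1}B^{\delta_2},\qquad B+\alpha tB'=A^{\varepsilon_1}B^{1+\varepsilon_2}.$$

*Then, for every integer $r\ge0$,*
$$\mathbb E\Big[\Big(\frac{U_n+S_n}{n^\alpha}\Big)^r\Big]\to\frac{r!\,a_r}{\Gamma(r\alpha+1)}.$$

*Proof.* By Taylor's formula, $\Phi(\xi^i\eta^j)$ equals $(i\alpha+j\beta)\xi^i\eta^j$ plus terms of lower degree. So $\Phi$ is triangular on the polynomials of degree at most $r$. Its diagonal entries $i\alpha+j\beta$, $i+j\le r$, are distinct, and $r\alpha$ is the largest. Hence there is a basis of eigenpolynomials $h_{ij}=\xi^i\eta^j+(\text{terms of lower degree})$.

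In this basis, $(u+s)^r=(\xi+\eta)^r$ contains $h_{r0}$ with coefficient $1$. By (6) and (1),
$$n^{-r\alpha}\,\mathbb E\big[(U_n+S_n)^r\big]\to\frac{h_{r0}(1,0)}{\Gamma(r\alpha+1)}.$$

To find $h_{r0}$, put $H=A^uB^s=\exp(u\log A+s\log B)$. By assumption 2,
$$\Phi H=\big[u(A^{\delta_1}B^{\delta_2}-1)+s(A^{\varepsilon_1}B^{\varepsilon_2}-1)\big]H=\alpha t\Big[u\frac{A'}A+s\frac{B'}B\Big]H=\alpha t\,\partial_tH.$$
Thus $r!\,[t^r]H$ is an eigenpolynomial for the eigenvalue $r\alpha$. It equals $\xi^r$ plus terms of lower degree, so it is $h_{r0}$. At $(u,s)=(1,0)$ we have $H=A$, which gives $h_{r0}(1,0)=r!\,a_r$. ∎

In both applications $a_r$ will be $c_r$ or $(r\alpha+1)c_r$, for a positive sequence $(c_r)$ with
$$c_r\le\frac1{\alpha(r-1)}\sum_{k=1}^{r-1}c_kc_{r-k},\qquad r\ge2.\tag{7}$$
Induction then gives $c_r\le\alpha(c_1/\alpha)^r$ for $r\ge1$, so $\sum_ra_rt^r/\Gamma(r\alpha+1)$ converges for all $t$. By Section 2.3, $(U_n+S_n)/n^\alpha$ converges in distribution to the unique law with the moments given in the lemma.

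### 4.2 Length of a random path

When a node receives its second outgoing edge, select one of the two by a fair coin. If a selected edge is later doubled serially, its first half stays selected. The coins do not influence the growth. Following the selected edges, and the only available edge at nodes of out-degree $1$, therefore produces the random path of $G_n$.

Let $U_n$ and $S_n$ count the unsaturated and saturated edges on this path, so that $L_n=U_n+S_n$. Doubling an edge off the path has no effect on the path or on the types of its edges. On the path, an unsaturated edge is replaced by a saturated one, and a saturated edge by one edge of each type. Hence $\delta=(-1,1)$ and $\varepsilon=(1,0)$.

Here $\Phi u=s-u$ and $\Phi s=u$. So $u+(1+\lambda)s$ is an eigenform with eigenvalue $\lambda$ when $\lambda(1+\lambda)=1$. Assumption 1 holds with
$$\alpha=\frac{\sqrt5-1}2,\qquad\beta=-\frac{\sqrt5+1}2,\qquad\xi=c_1\big(u+(1+\alpha)s\big),\qquad c_1=\frac{-\beta}{\alpha-\beta}=\frac{3+\alpha}5.$$

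The equations of assumption 2 are $A+\alpha tA'=B$ and $B+\alpha tB'=AB$. Put $a_r=c_r$ and $b_r=(r\alpha+1)c_r$, with $c_0=1$. This satisfies the first equation. The second holds in orders $0$ and $1$, and in order $r\ge2$ it says
$$\big(r\alpha(r\alpha+1)-1\big)c_r=\sum_{k=1}^{r-1}(k\alpha+1)c_kc_{r-k}.$$
Since $1=\alpha^2+\alpha$, this is
$$c_r=\frac1{\alpha(r-1)\big((r+1)\alpha+1\big)}\sum_{k=1}^{r-1}(k\alpha+1)\,c_kc_{r-k},\qquad r\ge2.\tag{8}$$
We take (8) as the definition of $c_r$. It implies (7), and we obtain the next theorem.

**Theorem 4.1.** *In the binary model, with $\alpha=(\sqrt5-1)/2$, we have $L_n/n^\alpha\xrightarrow{(d)}L$. The law of $L$ is characterized by its moments*
$$\mathbb E(L^r)=\frac{r!\,c_r}{\Gamma(r\alpha+1)},\qquad r\ge0,$$
*where $c_0=1$, $c_1=(3+\alpha)/5$, and $c_r$ is given by (8) for $r\ge2$.*

### 4.3 Degree of the sink

Now let $U_n$ and $S_n$ count the unsaturated and saturated edges entering the sink, whose degree is $D_n=U_n+S_n$. Doubling an unsaturated edge at the sink leaves two saturated edges there. Doubling a saturated one leaves one unsaturated edge there. Other doublings have no effect. Hence $\delta=(-1,2)$ and $\varepsilon=(1,-1)$.

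Here $\Phi u=s-u$ and $\Phi s=2u-s$. So $(1+\lambda)u+s$ is an eigenform with eigenvalue $\lambda$ when $(1+\lambda)^2=2$. Assumption 1 holds with
$$\alpha=\sqrt2-1,\qquad\beta=-\sqrt2-1,\qquad\xi=c_1(\sqrt2\,u+s),\qquad c_1=\frac{1+\sqrt2}{2\sqrt2}.$$

The equations of assumption 2 are $A+\alpha tA'=B^2$ and $B+\alpha tB'=A$. Put $b_r=c_r$ and $a_r=(r\alpha+1)c_r$, with $c_0=1$. This satisfies the second equation. The first holds in orders $0$ and $1$, and in the higher orders it is the defining recurrence
$$c_r=\frac1{(r\alpha+1)^2-2}\sum_{k=1}^{r-1}c_kc_{r-k},\qquad r\ge2.\tag{9}$$
The denominator equals $\alpha(r-1)\big((r+1)\alpha+2\big)$, so (7) holds. This proves the last limit law.

**Theorem 4.2.** *In the binary model the degree of the sink satisfies $D_n/n^{\alpha}\xrightarrow{(d)}D$, with $\alpha=\sqrt2-1$. The law of $D$ is characterized by its moments*
$$\mathbb E(D^r)=\frac{r!\,(r\alpha+1)\,c_r}{\Gamma(r\alpha+1)},\qquad r\ge0,$$
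*where $c_0=1$, $c_1=(1+\sqrt2)/(2\sqrt2)$, and $c_r$ is given by (9) for $r\ge2$.*
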